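# Spin-orbit locking of a molecule on a ring by a bosonic environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bosonic bath correlates the orbital and internal angular momenta of a molecule that moves on a ring. A Pekar calculation has predicted that this correlation switches on at a critical coupling and then saturates. We determine its weak- and strong-coupling behavior for the full many-body Hamiltonian. For gapped phonons and zero magnetic field, the correlation is analytic at every coupling, so there is no threshold. At strong coupling we prove a three-term expansion of the ground-state energy, valid for gapped and gapless phonons in any fixed field. It shows that zero-point fluctuations lock the molecular axis to the orbit in a tangential, radial, or tilted position. In the last two cases, which include the model studied previously, the correlation is negative and grows linearly with the coupling. We obtain the slope and the tilt angle in closed form, and find that both have a kink at a critical radius of the ring.

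## I. Introduction

Spin-orbit coupling ties the internal angular momentum of a particle to its motion through space. In atoms it is a relativistic effect, and in solids it underlies the electrical control of spins [1]. It can also be manufactured, for example by dressing cold atoms with laser light [2].

A many-particle environment offers another route. A molecule rotating in a bosonic bath forms an angulon [3], and a molecule that also moves forms a rotating polaron [4]. Maslov, Lemeshko, and Yakaboylu [5] confined its center of mass to a ring and found that phonons couple the orbital angular momentum $\hat J_z$ to the internal one, $\hat L_z$. They measured the effect by

$$\mathcal C=\langle\hat J_z\hat L_z\rangle-\langle\hat J_z\rangle\langle\hat L_z\rangle .\tag{1}$$

In their numerical Pekar calculation, $\mathcal C$ vanishes below a critical value of the coupling $a$, has a kink there, and saturates at large $a$. A similar transition appears in the Pekar theory of the angulon [6]. Later variational work on angulons [7] keeps the center of mass fixed, and we know of no controlled result for $\mathcal C$ at strong coupling.

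More is known for structureless polarons. Gerlach and Löwen showed that many variational transitions are absent from the exact theory [8]. For regular interactions, Myśliwy and Seiringer proved the first two terms of the strong-coupling energy and left the constant term open [9]. Polzer recently obtained the phonon number and bounds on the mass in such models [10]. For the Fröhlich model the constant term is known [11–13], and we borrow from those proofs the strategy of localizing the field near its classical minima. In all these problems, degenerate minima are related by symmetry. On the ring they are not, because every molecular orientation has the same classical energy. Fluctuations must select one, as in order by disorder [14]. This selection is completed only by the constant term, which is therefore needed to find even the leading behavior of $\mathcal C$.

Section II introduces the model and the stiffness of the phonon cloud. Section III proves analyticity and finds the sign of $\mathcal C$ at weak coupling. Section IV contains the main results: the energy expansion (25), the locking angle (32), and the linear law (33) for $\mathcal C$. Section V discusses their scope.

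## II. The Hamiltonian

A configuration of the molecule is a point $q=(\varphi_r,\mathbf n)$ of $Q=S^1\times S^2$. The center of mass is at $\mathbf r=r_0\mathbf e_\rho$, the tangent to the ring is $\mathbf t$, and the molecular axis $\mathbf n$ has angles $(\theta,\varphi)$. The Hamiltonian of Ref. [5] is

$$\hat H=\hat T+\hat H_b+a\big[\hat b^\dagger(v_q)+\hat b(v_q)\big],\qquad \hat T=B_{\rm ext}(\hat J_z+\hat L_z)+B_0\hat J_z^2+B\hat{\mathbf L}^2 .\tag{2}$$

Here $\hat H_b=\int d^3k\,\omega(k)\hat b_{\mathbf k}^\dagger\hat b_{\mathbf k}$ and $\hat b^\dagger(v)=\int d^3k\,v(\mathbf k)\hat b^\dagger_{\mathbf k}$. We write $A=B_0r_0^2=1/2\mathcal M$, where $\mathcal M$ is the molecular mass. In the plane-wave basis [4], with the coupling $a$ factored out,

$$v_q(\mathbf k)=\frac{e^{-i\mathbf k\cdot\mathbf r}}{4\pi k}\sum_\lambda(-i)^\lambda(2\lambda+1)U_\lambda(k)P_\lambda(\mathbf k\cdot\mathbf n/k).\tag{3}$$

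We assume that the $U_\lambda$ are real, that finitely many are nonzero, and that an odd $\lambda$ is present, so that the two ends of the molecule differ. We also assume $\omega>0$ almost everywhere and

$$\int_0^\infty dk\,(1+k)^p\,(\omega+\omega^{-2})\,U_\lambda^2<\infty\quad\text{for all }p .\tag{4}$$

This covers the strong-coupling model of Ref. [5], as well as Bogoliubov phonons with a smooth short-range potential. We set $E(a)=\inf\operatorname{spec}\hat H$. The letters $c,C$ denote positive constants independent of $a$.

The function $g_q=v_q/\sqrt\omega$ describes the cloud of a molecule held at $q$. It lies in the real Hilbert space of functions with $u(-\mathbf k)=u(\mathbf k)^*$. By Eq. (4), $\omega^jg_q$ is smooth in $q$ for $-\frac12\le j\le1$. The deformation energy $\varepsilon=\|g_q\|^2$ does not depend on $q$. Symmetry under translations, rotations, and reflections implies that for any displacement of the molecule

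$$\|dg\|^2=\kappa_\perp\,d\mathbf r^2+\delta\kappa\,(\mathbf n\cdot d\mathbf r)^2+2\kappa_\times\,d\mathbf r\cdot d\mathbf n+\kappa_R\,d\mathbf n^2 .\tag{5}$$

For the two channels $\lambda=0,1$, angular integration gives

$$(\kappa_\perp,\delta\kappa,\kappa_\times,\kappa_R)=\int_0^\infty\frac{dk}{4\pi\omega}\Big(\tfrac13k^2U_0^2+\tfrac35k^2U_1^2,\ \ \tfrac65k^2U_1^2,\ \ kU_0U_1,\ \ 3U_1^2\Big).\tag{6}$$

The cloud determines the configuration. On a sphere of fixed $k$, Eq. (3) is a plane wave times a polynomial. A nonconstant plane wave is not a rational function, so $g_q=g_{q'}$ forces $\mathbf r=\mathbf r'$, and the odd channel then forces $\mathbf n=\mathbf n'$. Similarly, if $dg=0$, the highest spherical harmonic of $e^{i\mathbf k\cdot\mathbf r}dg$ gives $d\mathbf r=0$, and then $d\mathbf n=0$. Since $Q$ is compact,

$$D_{q_0}(q)\equiv\|g_q-g_{q_0}\|^2\ge c\,d(q,q_0)^2 .\tag{7}$$

The distance $d$, gradients, and scalar products on $Q$ refer to the metric for which $-\Delta=B_0\hat J_z^2+B\hat{\mathbf L}^2$.

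We describe the orientation relative to the ring by $\zeta=(\mathbf n\cdot\mathbf t)^2$ and $x=\mathbf n\cdot\mathbf e_\rho$. Choose an orthonormal frame on $Q$ whose first vector moves the molecule along the ring and whose second turns $\mathbf n$ toward $\mathbf t$. The stiffness matrix $\mathsf K_{ij}=\langle\nabla_ig,\nabla_jg\rangle$ is positive definite and reads

$$\mathsf K=\begin{pmatrix}A(\kappa_\perp+\zeta\,\delta\kappa)&\kappa_\times\sqrt{AB(1-\zeta)}&0\\ \kappa_\times\sqrt{AB(1-\zeta)}&B\kappa_R&0\\0&0&B\kappa_R\end{pmatrix}.\tag{8}$$

A positive $2\times2$ matrix has $\sqrt M=(M+\sqrt{\det M})/(\operatorname{Tr}M+2\sqrt{\det M})^{1/2}$. Therefore

$$\begin{aligned}W_1(q)&\equiv\operatorname{Tr}\mathsf K^{1/2}=\sqrt{B\kappa_R}+S(\zeta),\\ S(\zeta)^2&=A(\kappa_\perp+\zeta\,\delta\kappa)+B\kappa_R+2\sqrt{AB\big[\kappa_R(\kappa_\perp+\zeta\,\delta\kappa)-(1-\zeta)\kappa_\times^2\big]} .\end{aligned}\tag{9}$$

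Since $\mathbf t\cdot(\mathbf e_z\times\mathbf n)=x$, the vector fields of the two rotations satisfy

$$\partial_{\varphi_r}\cdot\mathsf K^{1/2}\,\partial_\varphi=\frac{r_0\kappa_\times x}{S(\zeta)} .\tag{10}$$

## III. Weak-coupling regime

In this section only, we assume $\omega\ge\omega_0>0$. We first ask whether $\mathcal C$ can have a threshold, using the standard line of argument reviewed in Ref. [8].

Approximate $\omega$ by a step function with small relative error, and project $v_q$ on finitely many of its eigenfunctions. The coupled modes and the molecule then have a discrete spectrum, while any other phonon costs at least $\omega_0$. These approximations converge to $\hat H$ in the norm-resolvent sense. Hence the spectrum of $\hat H$ below $E+\omega_0$ is discrete.

The interaction is infinitesimally bounded relative to $\hat H_b$, and $\hat J_z\hat L_z$ is bounded relative to $\hat H$. By analytic perturbation theory [15, Sec. XII.2], $\mathcal C$ is analytic near every $a$ at which the ground state is nondegenerate.

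For $B_{\rm ext}=0$, take the representation in which $q$ and the field amplitudes are diagonal. The free semigroup improves positivity and the interaction is a multiplication operator. The Perron–Frobenius theorem [15, Sec. XIII.12] then excludes degeneracy. Thus *at zero field, $\mathcal C$ is analytic for all real $a$*. In a nonzero field, a singularity requires a level crossing.

To find the first term, let $|B_{\rm ext}|<2B$ and let $B_{\rm ext}/B_0$ not be an odd integer. The uncoupled ground state is then unique, with $L=0$ and $J_z=m_0$, and $\tilde B=B_{\rm ext}+2B_0m_0$ satisfies $|\tilde B|<B_0$. Emitting a phonon $\mathbf k$ takes the molecule to $|m_0+m\rangle|\lambda\mu\rangle$ with squared amplitude $a^2p_{m\lambda\mu}$, where

$$p_{m\lambda\mu}(\mathbf k)=\frac{U_\lambda(k)^2}{4\pi k^2}\,\mathcal J_m(k_\perp r_0)^2\,|Y_{\lambda\mu}(\mathbf k/k)|^2 .\tag{11}$$

Here $\mathcal J_m$ is a Bessel function and $k_\perp$ is the in-plane wave number. Phonon parity makes $\mathcal C$ even in $a$, so

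$$\mathcal C=a^2\sum_{m\lambda\mu}\int d^3k\,\frac{m\mu\;p_{m\lambda\mu}(\mathbf k)}{(\Omega_{m\lambda}+\tilde Bm+B_{\rm ext}\mu)^2}+O(a^4),\tag{12}$$

with $\Omega_{m\lambda}=\omega+B_0m^2+B\lambda(\lambda+1)$. The weight (11) is even in $m$ and in $\mu$ separately. For $m,\mu>0$, the four terms $(\pm m,\pm\mu)$ add up to

$$m\mu\,p_{m\lambda\mu}\int_{-\tilde Bm}^{\tilde Bm}du\int_{-B_{\rm ext}\mu}^{B_{\rm ext}\mu}du'\,\frac{6}{(\Omega_{m\lambda}+u+u')^4}.\tag{13}$$

The coefficient of $a^2$ therefore has the sign of $\tilde BB_{\rm ext}$. Whenever this product is nonzero, the correlation is present at arbitrarily weak coupling. At zero field the one-phonon term cancels. Any ground-state correlation produced by the bath alone is thus a multiphonon effect.

## IV. Strong-coupling regime

We now let $a\to\infty$ with all other parameters fixed. No gap is assumed, and $B_{\rm ext}$ is arbitrary. By a ground state we mean any normalized family $\Psi$ with $\langle\hat H\rangle-E(a)\to0$, which includes exact ground states.

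To probe the orientation, we allow a fixed smooth potential $V(q)$ in $\hat T$. Then

$$\hat T=-(\nabla+i\alpha)^2-|\alpha|^2+V,\qquad\alpha=\tfrac12B_{\rm ext}(\partial_{\varphi_r}+\partial_\varphi),\qquad|\alpha|^2=\frac{B_{\rm ext}^2}{4}\Big(\frac1{B_0}+\frac{\sin^2\theta}B\Big).$$

*Field variables.* The operators $X(u)=-\frac12[\hat b^\dagger(\sqrt\omega u)+\hat b(\sqrt\omega u)]$ commute for $u$ in the real Hilbert space. We diagonalize them, with the vacuum as the constant function on a Gaussian probability space. Then $X$ is a linear functional, and $\langle\hat H_b\rangle=\frac14\|\omega\,\delta\Psi/\delta X\|^2$. Vectors act as functionals through the scalar product. We have

$$\hat H+\varepsilon a^2=\hat T+\hat H_b[ag_q],\qquad\hat H_b[u]\equiv\hat H_b-2X(u)+\|u\|^2 .\tag{14}$$

When $u/\sqrt\omega\in L^2$, a coherent shift maps $\hat H_b[u]$ and $X-u$ to $\hat H_b$ and $X$.

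For a functional $Z$, let $\|Z\|_*$ be the Sobolev $H^7(Q)$ norm of $q\mapsto Z(g_q)$, scaled so that $\|u\|_*\le\|u\|$ for vectors. It controls five derivatives in $q$ and is finite for almost every $X$. The three vectors $e_i=\sum_j(\mathsf K^{-1/2})_{ij}\nabla_jg_q$ are orthonormal. Let $\Pi_q$ project on their span, and write $Z^\parallel=\Pi_qZ$ and $Z^\perp=Z-Z^\parallel$.

We need two facts about the field. The first is

$$\hat H_b\ge\|X^\parallel\|^2+\|X^\perp\|_*^2-C .\tag{15}$$

Indeed, the two squares add up to $\sum_nX(u_n)^2$ with $\sum_n|u_n\rangle\langle u_n|\le1$ and, by Eq. (4), $\sum_n\|\sqrt\omega u_n\|^2\le C$. It remains to sum the inequality $X(u)^2\le\hat b^\dagger(\sqrt\omega u)\hat b(\sqrt\omega u)+\frac12\|\sqrt\omega u\|^2$.

The second is the Bogoliubov energy

$$\beta(q)\equiv\inf\operatorname{spec}\big(\hat H_b-\|X^\parallel\|^2\big)=\int_0^\infty\frac{d\Omega}{2\pi}\,\ln\det\Big\langle e_i,\frac{\Omega^2}{\Omega^2+\omega^2}\,e_j\Big\rangle .\tag{16}$$

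To derive it, put a factor $t<1$ in front of $\|X^\parallel\|^2$. The operator then dominates $(1-t)\hat H_b-C$, so it can be approximated by finitely many coupled modes. Its ground-state energy is $\frac12\operatorname{Tr}[(\omega^2-t\,\omega\Pi_q\omega)^{1/2}-\omega]$. Use $\int_0^\infty d\Omega\,\ln\frac{\Omega^2+u^2}{\Omega^2+u'^2}=\pi(u-u')$ and take the monotone limit $t\to1$. By Jensen's inequality the integrand in Eq. (16) lies between $-3\ln(1+C/\Omega^2)$ and $0$, so $\beta$ is finite and continuous. For $\omega=1$ it equals $-3/2$.

*Zero-point energy.* We next complete a square, in the spirit of the commutator bound of Refs. [9,16]. Put $Z_q=X-ag_q$, and define the vector field $G_i=-Z_q(e_i)$ and the operator $\mathsf D=\nabla+i\alpha+G$. Then $|G|=\|Z_q^\parallel\|$ and

$$\nabla_iG_j=a(\mathsf K^{1/2})_{ij}+O(\|Z_q\|_*),\qquad-(\nabla+i\alpha)^2+|G|^2=\mathsf D^\dagger\mathsf D+\operatorname{div}G .\tag{17}$$

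Equations (14) and (15) give the first line below, and Eq. (17) gives the second:

$$\begin{aligned}\hat H+\varepsilon a^2&\ge-(\nabla+i\alpha)^2+\|Z_q^\parallel\|^2+\|Z_q^\perp\|_*^2-C\\&\ge\mathsf D^\dagger\mathsf D+aW_1+\tfrac12\|Z_q^\perp\|_*^2-C\|Z_q^\parallel\|-C .\end{aligned}\tag{18}$$

Average the two bounds with weights $a^{-1/2}$ and $1-a^{-1/2}$. Half of the resulting term $a^{-1/2}\|Z_q^\parallel\|^2$ absorbs the linear term, so for $a\ge4$

$$\hat H+\varepsilon a^2\ge\tfrac12\mathsf D^\dagger\mathsf D+aW_1+\tfrac12\|Z_q^\perp\|_*^2+\tfrac12a^{-1/2}\|Z_q^\parallel\|^2-C\sqrt a .\tag{19}$$

We denote the minimum of $W_1$ by $W_{\min}$ and the set where it is attained by $\mathcal N$.

*The molecule in a frozen field.* Fix $q_0$, and put $Z=X-ag_{q_0}$ and $z(q)=Z(g_q-g_{q_0})$. Equation (14) becomes

$$\hat H+\varepsilon a^2=\hat H_b[ag_{q_0}]+\hat T+a^2F,\qquad F=D_{q_0}-2z/a .\tag{20}$$

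At fixed $Z$ we use the harmonic expansion [17] in the following form. Let $F$ range over a bounded set in $C^5(Q)$, with a minimum at $q_F$ such that $F(q)-F(q_F)\ge c\,d(q,q_F)^2$. Then, uniformly in $F$ and for large $a$, the lowest eigenvalue of $\hat T+a^2F$ is simple, has a gap of at least $ca$ above it, and equals

$$\begin{aligned}\mathcal E&=a^2F(q_F)+a\,\mathcal E_1[F]+\mathcal E_0[F]+O(a^{-1/2}),\\ \mathcal E_0[F]&=\langle F_4\rangle_0-\langle F_3(\hat H_{\rm osc}-\mathcal E_1)^{-1}F_3\rangle_0+\tfrac B3\langle\hat\ell^{\,2}-1\rangle_0+(V-|\alpha|^2)(q_F).\end{aligned}\tag{21}$$

Here $F_n$ are the Taylor terms of $F$ at $q_F$, in the arc length $s$ on the ring and normal coordinates $y_1,y_2$ on the sphere. The oscillator $\hat H_{\rm osc}=-A\partial_s^2-B\nabla_y^2+F_2$ has ground-state energy $\mathcal E_1$ and ground-state average $\langle\cdot\rangle_0$. The term with $\hat\ell=-i(y_1\partial_{y_2}-y_2\partial_{y_1})$ comes from the curvature of the sphere.

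To verify Eq. (21) and its uniformity, gauge away $\alpha(q_F)$ locally and rescale the coordinates by $a^{-1/2}$. The remaining magnetic term is of order one and imaginary, so it averages to zero in the real Gaussian. The second-order Rayleigh–Schrödinger wave function, cut off smoothly, solves the eigenvalue equation up to $O(a^{-1/2})$. Localization at distance $a^{-2/5}$ from $q_F$ shows that the two lowest levels are those of the oscillator up to $O(a^{4/5})$. This identifies the eigenvalue and gives the gap. Only $c$ and the $C^5$ bound enter these estimates.

Now let $\|Z\|_*\le4R$ with $1\le R\le a^{3/10}$. By Eq. (7), the potential in Eq. (20) satisfies the hypotheses, and Taylor expansion gives

$$a^2F(q_F)=-\|Z^\parallel\|^2+O(R^3/a),\qquad\mathcal E_0[F]=\mathcal E_0[D_{q_0}]+O(R/a).$$

Likewise, $a\mathcal E_1[F]$ equals $aW_1(q_0)$ plus a term linear in $Z$, up to $O(R^2/a)$. We identify the linear term separately on $Z^\perp$ and $Z^\parallel$. If $Z^\parallel=0$, the minimum stays at $q_0$ and $\mathsf K$ changes by $-\nabla\nabla z/a$. The linear term is then $-2Z(h_{q_0})$, where

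$$h_q=\tfrac14(1-\Pi_q)\sum_{ij}(\mathsf K^{-1/2})_{ij}\nabla_i\nabla_jg_q .\tag{22}$$

If $Z=a(g_{q'}-g_{q_0})$, then $F=D_{q'}+\text{const}$ and $\mathcal E_1=W_1(q')$. Letting $q'\to q_0$ shows that the linear term equals $\xi\cdot\nabla W_1$ on a tangent vector $\xi\cdot\nabla g$. Altogether,

$$\mathcal E(Z)=aW_1(q_0)+\mathcal E_0[D_{q_0}]-\|Z^\parallel\|^2-2Z(h_{q_0})+O\big(R|\nabla W_1(q_0)|+R^3/a+a^{-1/2}\big).\tag{23}$$

Since $\Pi_qh_q=0$, a coherent shift by $h_{q_0}$ shows that $\hat H_b[ag_{q_0}]-\|Z^\parallel\|^2-2Z(h_{q_0})$ has ground-state energy $\beta(q_0)-\|h_{q_0}\|^2$. We therefore define the continuous function

$$W_0(q)=\mathcal E_0[D_q]-\|h_q\|^2+\beta(q).\tag{24}$$

*Lower bound on the energy.* Take $R=a^{3/10}$. The norm $\|g_q-g_{q'}\|_*$ is comparable to $d(q,q')$. This follows from Eq. (7), smoothness, and the bound $\|u\|^2=u(g_q)-u(g_{q'})\le C\|u\|_*\,d(q,q')$ for $u=g_q-g_{q'}$.

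Choose a maximal set of points $q_j$ whose clouds $ag_{q_j}$ are at least $R$ apart in this norm, and put $\varrho(X)=\min_q\|X-ag_q\|_*$. Consider the functions $4-\|X-ag_{q_j}\|_*/R$ and $\varrho/R-1$, each clipped to $[0,1]$. At every $X$, at least one of them equals $1$, and by volume counting on $Q$ at most $C$ of them are nonzero. Dividing by the root of the sum of their squares gives a partition $\sum_j\chi_j^2+\chi_{\rm out}^2=1$.

These functions depend only on $X$ and have Lipschitz constant $C/R$ in $\|\cdot\|_*$. Since $\|\omega u\|_*\le C\|u\|$, the localization identity reads

$$\hat H=\sum_\chi\chi\hat H\chi-\tfrac14\sum_\chi\|\omega\,\delta\chi/\delta X\|^2=\sum_\chi\chi\hat H\chi+O(R^{-2}).$$

Consider first $\chi_{\rm out}$, on whose support $\varrho\ge R$. For any $q$, write $Z_q^\parallel=\xi\cdot\nabla g_q$ and move $q$ by $\xi/a$ along a geodesic. Taylor's formula gives $\varrho\le\|Z_q^\perp\|_*+C\|Z_q^\parallel\|^2/a$. The two field terms in Eq. (19) are therefore at least $c\min(R^2,R\sqrt a)=ca^{3/5}$, which exceeds the error $C\sqrt a$. In this region $\hat H+\varepsilon a^2$ lies above $aW_{\min}$ by a divergent amount.

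On the support of $\chi_j$ we use Eqs. (20) and (23) with $q_0=q_j$. Smoothness of $W_1$ implies $|\nabla W_1|^2\le C(W_1-W_{\min})$, and hence $CR|\nabla W_1|\le\frac a2(W_1-W_{\min})+O(R^2/a)$. In this region, uniformly in $j$,

$$\hat H+\varepsilon a^2\ge aW_{\min}+\tfrac a2\big[W_1(q_j)-W_{\min}\big]+W_0(q_j)-o(1).$$

By compactness, the right side is at least $aW_{\min}+\min_{\mathcal N}W_0-o(1)$.

*Upper bound on the energy.* Let $q_0$ minimize $W_0$ on $\mathcal N$, so that $\nabla W_1(q_0)=0$, and shift the field by $ag_{q_0}$. Given $\delta>0$, choose a normalized field state $\Xi(Z)$, independent of $a$, in which $\hat H_b-\|Z^\parallel\|^2-2Z(h_{q_0})$ is within $\delta$ of its infimum. Cutoffs in $\|Z\|_*$ converge in the form norm, so we may take $\Xi=0$ for $\|Z\|_*>R$, with $R$ now fixed.

Let $\mathsf p_Z$ project on the ground state of $\hat T+a^2F$, and let $\psi_0$ be that state at $Z=0$. Our trial state is $\Xi(Z)\psi_Z(q)$ with $\psi_Z=\mathsf p_Z\psi_0/\|\mathsf p_Z\psi_0\|$. Equation (21) implies $\int d(q,q_0)^2|\psi_Z|^2\le C/a$. A variation $u$ of $Z$ changes $a^2F$ by $-2a\langle u,g_q-g_{q_0}\rangle$, and the gap is at least $ca$. First-order perturbation theory therefore gives $\|\mathsf p_Z-\mathsf p_0\|=O(a^{-1/2})$ and

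$$\|\omega\,\delta\psi_Z/\delta Z\|^2\le C\int_Q\|\omega(g_q-g_{q_0})\|^2\,|\psi_Z|^2\le C/a .$$

Thus $\langle\hat H_b\rangle$ in the trial state tends to its value in $\Xi$. By Eq. (23), the trial energy matches the lower bound up to $\delta+o(1)$. Since $\delta$ is arbitrary, we have proved

$$\boxed{E(a)=-\varepsilon a^2+aW_{\min}+\min_{q\in\mathcal N}W_0(q)+o(1).}\tag{25}$$

*The correlation function.* In a ground state, Eqs. (18), (19), and (25) imply

$$\|\nabla\Psi\|^2+\langle\|Z_q\|_*^2\rangle=O(a),\qquad\|\mathsf D\Psi\|^2=O(a^{1/2}),\qquad\langle W_1-W_{\min}\rangle=O(a^{-1/2}).$$

In particular, $\nabla\Psi=-G\Psi+O(a^{1/4})$ in norm. For smooth real vector fields $\xi,\eta$, integration by parts and Eq. (17) give

$$\operatorname{Re}\langle\nabla_\xi\Psi|\nabla_\eta\Psi\rangle=\tfrac12\big\langle\operatorname{div}[\xi\,(\eta\cdot G)]\big\rangle+O(a^{3/4})=\tfrac a2\langle\xi\cdot\mathsf K^{1/2}\eta\rangle+O(a^{3/4}).\tag{26}$$

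Because $G$ is real, $\langle\hat J_z\rangle$ and $\langle\hat L_z\rangle$ are $O(a^{1/4})$. With Eq. (10),

$$\mathcal C=\frac{a\,r_0\kappa_\times}{2}\Big\langle\frac{x}{S(\zeta)}\Big\rangle+O(a^{3/4}).\tag{27}$$

By Eq. (9), $S(\zeta)$ is concave, so its minimum lies at an endpoint. If $S(1)<S(0)$, then $\langle1-\zeta\rangle=O(a^{-1/2})$. The axis locks along the tangent, and $\mathcal C=O(a^{3/4})$ because $x^2\le1-\zeta$. The same bound on $\mathcal C$ holds if $\kappa_\times=0$.

From now on let $S(0)<S(1)$ and $\kappa_\times\ne0$. The first condition always holds for the channels $\lambda=0,1$, since Eq. (6) gives $\delta\kappa>0$. The axis then locks perpendicular to $\mathbf t$. However, $W_1$ leaves $x\in[-1,1]$ free, so even the sign of Eq. (27) depends on $W_0$.

*The locking angle.* We evaluate $W_0$ at $\zeta=0$ and $V=0$. Let $w_\pm^2$ be the eigenvalues of the upper block of Eq. (8), and let $w_0^2=B\kappa_R$. The oscillator has excitation energies $2w_\pm$ and $2w_0$. Its covariance in the orthonormal frame is $\frac12\mathsf K^{-1/2}$, which gives $\langle y_2^2\rangle_0=B/2w_0$ and

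$$\sigma\equiv\langle s^2\rangle_0=\sigma_++\sigma_-,\qquad\sigma_\pm=\frac{A\,(w_\pm^2-w_0^2)}{2w_\pm(w_\pm^2-w_\mp^2)},\qquad\tau\equiv\langle sy_1\rangle_0=-\frac{AB\kappa_\times}{2w_+w_-(w_++w_-)} .\tag{28}$$

Here the Cartesian axis 1 is along $\mathbf t$ and axis 3 is along the molecule, both taken at $q_0$. We also write $\sigma_y=\langle|y|^2\rangle_0$. None of these numbers depends on $x$.

Up to fourth-order terms, $\|g-g_{q_0}\|^2$ equals the form (5) evaluated at the midpoint of the displacement. For a displacement $(r_1,r_2,r_3,y_1,y_2)$ this gives

$$\kappa_\perp(r_1^2+r_2^2+r_3^2)+\delta\kappa\,r_3(r_3+r_1y_1+r_2y_2)+\kappa_\times(2r_1y_1+2r_2y_2-r_3|y|^2)+\kappa_R|y|^2 .$$

On the ring, $r_1=s-s^3/6r_0^2$ and $r_{2,3}=c_{2,3}\,s^2/2$, up to $O(s^4)$. The components of the curvature obey $c_3=-x/r_0$ and $c_2^2+c_3^2=r_0^{-2}$. The omitted quartic terms are needed only at $r_2=r_3=0$, where they do not depend on $x$. Writing $\simeq$ for equality up to terms independent of $x$, we find for $F=D_{q_0}$

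$$F_3=\kappa_\times c_2s^2y_2,\qquad F_4\simeq\tfrac14\delta\kappa\,c_3^2s^4+\tfrac12c_3s^2\big(\delta\kappa\,sy_1-\kappa_\times|y|^2\big).\tag{29}$$

Next, Eq. (22) reads $2h=(1-\Pi)\big[u_0+\sigma c_2\partial_{r_2}g+\sigma c_3\partial_{r_3}g\big]$. The vector $u_0=\big\langle(s\partial_{r_1}+y_1\partial_{y_1}+y_2\partial_{y_2})^2\big\rangle_0\,g$ is the contribution for a straight path. We need three properties of these terms:

- The vector $\partial_{r_3}g$ is orthogonal to the range of $\Pi$ and has squared norm $\kappa_\perp+\delta\kappa$.
- The vector $(1-\Pi)\partial_{r_2}g$ has squared norm $\kappa_\perp-\kappa_\times^2/\kappa_R$. It is odd under reflection of axis 2, and hence orthogonal to the other two terms.
- The products $\langle\partial_i\partial_jg,\partial_{r_3}g\rangle$ are Christoffel symbols of the metric (5), whose relevant entries are $K_{r_3r_1}=\delta\kappa\,y_1$ and $K_{r_3y_j}=-\kappa_\times y_j$ to first order. Hence $\langle u_0,\partial_{r_3}g\rangle=\delta\kappa\,\tau-\kappa_\times\sigma_y$.

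Together with Wick's theorem, they give

$$\begin{aligned}\langle F_4\rangle_0&\simeq\tfrac34\delta\kappa\,\sigma^2c_3^2+\tfrac12c_3\big[3\delta\kappa\,\sigma\tau-\kappa_\times(\sigma\sigma_y+2\tau^2)\big],\\ \langle F_3(\hat H_{\rm osc}-\mathcal E_1)^{-1}F_3\rangle_0&=\kappa_\times^2c_2^2\Big[\frac{\sigma^2}{4\kappa_R}+\frac B{2w_0}\sum_{i,j=\pm}\frac{\sigma_i\sigma_j}{w_0+w_i+w_j}\Big],\\ \|h\|^2&\simeq\tfrac12\sigma c_3(\delta\kappa\,\tau-\kappa_\times\sigma_y)+\tfrac14\sigma^2\Big(\delta\kappa\,c_3^2-\frac{\kappa_\times^2}{\kappa_R}c_2^2\Big).\end{aligned}\tag{30}$$

The energy $\beta$ and the $\hat\ell$ term in Eq. (21) involve the ring only through $\mathbf t$. By isotropy they depend only on $\zeta$. Using $c_2^2\simeq-c_3^2$ and $\sin^2\theta=x^2$, we obtain

$$\begin{gathered}W_0\simeq-\frac{\gamma\tau}{r_0}\,x+\frac12\Big(\frac\nu{r_0^2}-\frac{B_{\rm ext}^2}{2B}\Big)x^2,\\ \gamma=\delta\kappa\,\sigma-\kappa_\times\tau,\qquad\nu=\delta\kappa\,\sigma^2+\frac{B\kappa_\times^2}{w_0}\sum_{i,j=\pm}\frac{\sigma_i\sigma_j}{w_0+w_i+w_j}.\end{gathered}\tag{31}$$

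Differentiating $\operatorname{Tr}\mathsf K^{1/2}$ shows that $\gamma=S'(0)$. By concavity, $\gamma\ge S(1)-S(0)>0$. The linear term therefore never vanishes, and $W_0$ has a unique minimum on $[-1,1]$, at

$$\boxed{x_*=\frac{\gamma\tau r_0}{\max\big\{\gamma|\tau|r_0,\ \nu-B_{\rm ext}^2r_0^2/2B\big\}}.}\tag{32}$$

It remains to show that the ground state concentrates there. The variational principle and Eq. (25), applied with and without the probe, give

$$\liminf_{a\to\infty}\,\langle V\rangle\ge\min_{\mathcal N}(W_0+V)-\min_{\mathcal N}W_0 .$$

For $V=-\delta\,(x-x_*)^2$ with small $\delta>0$, the right side is zero. Hence $\langle(x-x_*)^2\rangle\to0$. By Eq. (28), $x_*$ and $\kappa_\times$ have opposite signs, and Eq. (27) yields the main result:

$$\boxed{\lim_{a\to\infty}\frac{\mathcal C}{a}=-\frac{r_0\,|\kappa_\times|\,|x_*|}{2\sqrt{A\kappa_\perp+B\kappa_R+2\sqrt{AB(\kappa_\perp\kappa_R-\kappa_\times^2)}}}<0 .}\tag{33}$$

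The exact correlation thus grows without bound, even at zero field. No calculation in a fixed finite basis of angular momentum states can reproduce this growth. By Eq. (26) both variances also grow like $a$, and the correlation coefficient has the limit

$$\frac{\mathcal C}{\sqrt{\operatorname{Var}\hat J_z\operatorname{Var}\hat L_z}}\to-\frac{\sqrt{AB}\,|\kappa_\times|}{\sqrt{(A\kappa_\perp+w_+w_-)(B\kappa_R+w_+w_-)}} ,\tag{34}$$

which depends on neither the radius nor the field.

Equation (32) contains a sharp transition of the limiting state. If $\gamma|\tau|r_0+B_{\rm ext}^2r_0^2/2B\ge\nu$, then $|x_*|=1$, and the molecule always turns the same end toward the center. Otherwise it tilts out of the plane by the angle $\arccos|x_*|$. At zero field and for $\nu>0$, the critical radius is $r_c=\nu/\gamma|\tau|$. For a given molecule, the slope (33) is proportional to $r_0^2$ below $r_c$ and to $r_0$ above it.

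Finally, consider the strong-coupling model of Ref. [5], $\omega=1$ and $U_\lambda=ke^{-k}/\sqrt{2\lambda+1}$, with the channels $\lambda=0,1$ used in that work. Equation (6) gives

$$(\kappa_\perp,\delta\kappa,\kappa_\times,\kappa_R)=\frac1{16\pi}\Big(\frac85,\ \frac65,\ \frac{\sqrt3}2,\ 1\Big).$$

Equation (33) therefore applies for every mass, rotational constant, radius, and field. For example, $A=B=1$ and $B_{\rm ext}=0$ give $r_c\approx2.04$, a slope of about $-0.029\,r_0\min(1,r_0/r_c)$, and a correlation coefficient of about $-0.39$.

Two further facts about this model follow from Sec. III. At zero field, $\mathcal C$ is analytic and nonzero for large $a$, so it vanishes for at most finitely many couplings. For $0<|B_{\rm ext}|<\min(B_0,2B)$, it is positive at weak coupling and negative at strong coupling.

## V. Conclusions

We have shown that the phonon-mediated spin-orbit coupling proposed in Ref. [5] is a property of the exact ground state and needs no external field. Its dependence on the coupling differs from the Pekar prediction. In the model of that work, the zero-field correlation has no threshold or kink, and in any field it grows linearly instead of saturating. The cause is a locking of the molecular axis to the orbit. The zero-point energy, of order $a$, fixes the angle to the tangent. The curvature of the ring and the field then fix the remaining angle at order one.

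Several questions remain open. Our results concern the ground state, and we have not revisited the excited-state spectra of Ref. [5]. The analyticity argument requires a phonon gap and does not exclude level crossings in a magnetic field. In the tangential phase we have only the bound $\mathcal C=O(a^{3/4})$, and we have not evaluated the borderline case $S(0)=S(1)$. We also give no rate of convergence in Eq. (33), so the rounding of the transition at $r_c$ at finite coupling is still to be determined.
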